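# Leading-twist double transverse spin asymmetries in W boson production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double transverse spin asymmetry in $W$ production is believed to vanish in the standard model up to power corrections, because the charged current cannot flip chirality. We show that this fails at order $\alpha_s^2$. For massless quarks, transversity contributes at leading twist whenever the two incoming partons have the same flavor. We derive the fully differential cross section for all channels at this order and prove that it is infrared finite. For the valence channel, which involves no antiquark transversity, we obtain in closed form both the transverse momentum distribution and the integrated coefficient function, and we prove that the latter is strictly negative. The asymmetry is of order $\alpha_s^2$ for inclusive production, $\alpha_s$ at large transverse momentum and $\alpha_s^0$ for $W+2$ jets. Unlike the known helicity non-flip asymmetry, it is not suppressed by a power of the hard scale.

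## I. INTRODUCTION

In the Drell-Yan process the double transverse spin asymmetry $A_{TT}$ measures the transversity distribution $h_1$ [1]. For $W$ production the Born term vanishes [2]. Boer [3] therefore studied a helicity non-flip asymmetry generated by quark transverse momentum. It requires a measurement of the boson's transverse momentum $Q_T$, and Sudakov factors make it fall roughly as $Q^{-0.6}$. Boer, den Dunnen and Kotzinian [4] added the double Sivers effect and found both contributions to be power suppressed after integration over $Q_T$.

These studies take the leading-twist asymmetry to be zero. Ref. [3] allows that additional final-state particles might compensate the helicity flip, but concludes that QCD corrections require quark masses. Ref. [5] makes the same statement and proposes $A_{TT}^W$ as a probe of right-handed currents. Ref. [6] gives an argument that $A_{TT}^W=0$ beyond leading order; see also Ref. [7].

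We will show that massless QCD produces a nonzero $A_{TT}^W$ at leading twist. The simplest example is $uu\to W^+du$. The initial states $u_Lu_R$ and $u_Ru_L$ both lead to $W^+d_Lu_R$, so they interfere, although only left-handed quarks touch the $W$.

Interference between identical quarks is a known source of $A_{TT}$ in jet production [8]. The closest calculation to ours is the recent next-to-next-to-leading order result of Palma Conte, de Florian and Volonnino [9], where it appears as a correction for $\gamma^*$ and $Z$ exchange. That work does not treat the charged current, for which such terms are the leading contribution.

We assume collinear factorization, take five massless flavors, and work at lowest order in the weak coupling with a narrow $W$. Sec. II gives the selection rule that replaces the one of Refs. [2,6]. We then derive the amplitudes (Sec. IIIA) and the cross section (Sec. IIIB), and study the asymmetry at measured $Q_T$ (Sec. IIIC) and integrated over $Q_T$ (Secs. IIID and IIIE). Sec. IIIF discusses its size and the consequences for new physics searches.

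## II. SELECTION RULE FOR TRANSVERSITY

Let the proton spins have azimuthal angles $\phi_{S_1},\phi_{S_2}$, and put $\Phi=\phi_{S_1}+\phi_{S_2}$. A proton has no gluon transversity, so at leading twist

$$
d\Delta_T\sigma\equiv\tfrac12\left[d\sigma(S_1,S_2)-d\sigma(S_1,-S_2)\right]=\sum_{f,f'}\int dx_1dx_2\,h_1^f(x_1)h_1^{f'}(x_2)\,d\Delta_T\hat\sigma_{ff'} ,\tag{1}
$$

with a sum over quarks and antiquarks. Here $d\Delta_T\hat\sigma$ is the interference of two amplitudes with the same final state and with both initial helicities reversed.

Let $R_f$ be the number of right-handed quarks of flavor $f$ minus the number of their antiparticles. The gluon and $W$ vertices conserve every $R_f$. The two interfering initial states must therefore have the same $R_f$ for all $f$. Reversing the helicity of a parton of flavor $f$ changes $R_f$ by one unit and leaves the other charges unchanged. To all orders in $\alpha_s$ this implies the following.

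1. Only the same-flavor pairs $qq$, $\bar q\bar q$ and $q\bar q$ can contribute.
2. Only the helicity states $(+,-)$ and $(-,+)$ interfere. They have $J_z=\pm1$, so the spins enter only through $e^{\pm i\Phi}$. The $\cos(\phi_{S_1}-\phi_{S_2})$ asymmetry of Ref. [3] thus receives no contribution from Eq. (1).
3. The final state contains at least two quarks or antiquarks. This follows from baryon number for $qq$ and $\bar q\bar q$, and from electric charge for $q\bar q$.

Hence the orders $\alpha_s^0$ and $\alpha_s^1$ vanish. The entire order $\alpha_s^2$ comes from tree graphs such as

$$
u(p_1)u(p_2)\to W^+(q)\,d(p_3)\,u(p_4),\qquad u(p_1)\bar u(p_2)\to W^+(q)\,d(p_3)\,\bar u(p_4).\tag{2}
$$

This also shows what the earlier argument misses. In a cut diagram the two spin projectors divide one closed quark line into two segments of opposite chirality. Ref. [6] considers diagrams with one $W$ vertex on each segment, and these do vanish for any number of gluons. In the processes (2) both $W$ vertices lie on the same segment, or on a different quark loop.

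## III. THE ASYMMETRY AT ORDER $\alpha_s^2$

### A. Kinematics and amplitudes

We work in the partonic center of mass frame. Momenta are in units of $\sqrt s$, and $z=M_W^2/s$.

A vector is represented by the matrix $V=V^0+\vec V\cdot\vec\sigma$, so that $V^2=\det V$ and $V_{21}=V^1+iV^2$. Its complex conjugate is represented by $V^\dagger$. Massless momenta are $p_j=\psi_j\psi_j^\dagger$ with $\psi_j=(\alpha_j,\beta_j)^T$, where $\psi_1=e_1$ and $\psi_2=e_2$ are the unit vectors. For $j=3,4$ we define

$$
a_j=|\alpha_j|^2,\quad b_j=|\beta_j|^2,\quad k_j=\bar\alpha_j\beta_j,\quad P_j=1-p_j,\quad w_j=\det P_j=1-a_j-b_j .\tag{3}
$$

Thus $k_j$ is the complex transverse momentum. We also put

$$
\begin{gathered}
a=a_3+a_4,\quad b=b_3+b_4,\quad K=k_3+k_4,\quad D=\alpha_3\beta_4-\beta_3\alpha_4,\\
m=|D|^2=ab-|K|^2,\quad T_a=a-m,\quad T_b=b-m,\quad \xi=\alpha_3\bar\alpha_4,\quad \eta=\beta_3\bar\beta_4 .
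\end{gathered}\tag{4}
$$

Then $z=1-a-b+m$ and $T_aT_b=|K|^2+zm$. The three-body phase space is $s\,d\mu/(128\pi^3)$, with

$$
d\mu=da_3\,db_3\,da_4\,db_4\,\frac{d\phi_3\,d\phi_4}{(2\pi)^2}\,\delta(z-\det q),\qquad q=1-p_3-p_4>0.\tag{5}
$$

The right- and left-handed spinors are $|j\rangle=\psi_j$ and $|j]=(-\bar\beta_j,\bar\alpha_j)^T$. With this choice $\langle ij\rangle=\alpha_i\beta_j-\beta_i\alpha_j=[ji]^*$, and $\langle i|\gamma^\mu|j]$ is the matrix $2\psi_i\psi_j^\dagger$.

Consider a line $\langle i|\cdots|j]$ that emits the $W$ and exchanges a gluon with a line $\langle n|\gamma^\rho|r]$. After a Fierz rearrangement its two graphs give the standard tree current [10]

$$
\mathcal J^\mu(i,j;n,r)=\frac{2}{s_{nr}}\left[\frac{\langle in\rangle\,[r|(\not p_i+\not p_n)\gamma^\mu|j]}{s_{inr}}-\frac{\langle i|\gamma^\mu(\not p_j+\not p_r)|n\rangle\,[rj]}{s_{jnr}}\right].\tag{6}
$$

The incoming momenta enter the slashed momenta and the invariants with a minus sign. We need four cases:

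$$
\mathcal J(3,1;2,4)=-\frac{4J_1}{a_4},\quad \mathcal J(3,2;1,4)=-\frac{4J_2}{b_4},\quad \mathcal J(3,4;2,1)=4J_L,\quad \mathcal J(3,4;1,2)=4J_R,
$$

$$
\begin{aligned}
J_1&=-\frac{\alpha_3}{T_a}(\bar D\psi_3+\bar\alpha_4e_2)e_1^\dagger+\frac{\bar\beta_4}{w_4}\psi_3e_1^\dagger P_4, &
J_L&=\frac{\alpha_3}{w_3}P_3e_2\psi_4^\dagger-\frac{\bar\beta_4}{w_4}\psi_3e_1^\dagger P_4,\\
J_2&=\frac{\beta_3}{T_b}(\bar D\psi_3-\bar\beta_4e_1)e_2^\dagger+\frac{\bar\alpha_4}{w_4}\psi_3e_2^\dagger P_4, &
J_R&=\frac{\beta_3}{w_3}P_3e_1\psi_4^\dagger-\frac{\bar\alpha_4}{w_4}\psi_3e_2^\dagger P_4 .
\end{aligned}\tag{7}
$$

Each of these currents is orthogonal to $q$.

The transversely polarized incoming spinors are

$$
\frac{e^{-i\phi_{S_1}/2}|1\rangle+e^{i\phi_{S_1}/2}|1]}{\sqrt2},\qquad \frac{e^{i\phi_{S_2}/2}|2\rangle-e^{-i\phi_{S_2}/2}|2]}{\sqrt2}.\tag{8}
$$

They also apply to antiquarks, whose massless transverse spin projector is the same. For photon exchange they give $1+\cos^2\theta+\sin^2\theta\cos(2\phi-\Phi)$, in agreement with Ref. [1].

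Only final states in which parton 4 has positive helicity depend on the spins. Including the Fermi signs, their amplitudes are $g_s^2gV_{ud}\,\varepsilon^*_\mu\mathcal M^\mu/(2\sqrt2)$, with

$$
\begin{aligned}
\mathcal M_{uu}&=e^{i\Phi/2}\mathcal J(3,1;2,4)\,t^A_{31}t^A_{42}+e^{-i\Phi/2}\mathcal J(3,2;1,4)\,t^A_{32}t^A_{41},\\
\mathcal M_{u\bar u}&=\left[e^{-i\Phi/2}\mathcal J(3,4;1,2)-e^{i\Phi/2}\mathcal J(3,4;2,1)\right]t^A_{21}t^A_{34}+e^{i\Phi/2}\mathcal J(3,1;2,4)\,t^A_{31}t^A_{24}.
\end{aligned}\tag{9}
$$

### B. Cross section and infrared finiteness

The color sums are ${\rm tr}(t^At^B)\,{\rm tr}(t^At^B)=NC_F/2$ and ${\rm tr}(t^At^Bt^At^B)=-C_F/2$, with $N=3$.

Let $l$ and $l'$ be the lepton and antilepton momenta. Put $j_\mu=\langle l|\gamma_\mu|l']$ and $L_{\mu\nu}=3j_\mu j_\nu^*/(2q^2)$, whose average over the decay angles $\Omega$ is $-g_{\mu\nu}+q_\mu q_\nu/q^2$. We write the unpolarized Born cross section as $(\sigma_0/s)|V_{ud}|^2\delta(1-z)$, where $\sigma_0=\pi g^2B_\ell/(4N)$ and $B_\ell$ is the branching ratio.

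The terms proportional to $e^{\pm i\Phi}$ in the square of Eq. (9) give our main result:

$$
d\Delta_T\hat\sigma=-\frac{\sigma_0}{s}\left(\frac{\alpha_s}{\pi}\right)^2\frac{C_F}{2N}\,{\rm Re}\!\left[e^{i\Phi}L_{\mu\nu}H^{\mu\nu}\right]d\mu\,\frac{d\Omega}{4\pi},\tag{10}
$$

$$
\begin{gathered}
H_{qq}=v_qH_1,\qquad H_{q\bar q}=Nn_WH_2-v_qH_3,\\
H_1^{\mu\nu}=\frac{J_1^\mu J_2^{*\nu}}{a_4b_4},\qquad H_2^{\mu\nu}=J_L^\mu J_R^{*\nu},\qquad H_3^{\mu\nu}=\frac{J_1^\mu J_R^{*\nu}}{a_4}.
\end{gathered}\tag{11}
$$

We have summed over final flavors: $v_q=\sum_{q'}|V_{qq'}|^2$, which is close to one for the light quarks, and $n_W=v_u+v_c=2$.

The currents have real coefficients, so Eq. (10) is unchanged when all azimuthal angles are reversed. By $CP$, the channels in which an incoming antiquark emits the $W$ then follow from $l\leftrightarrow l'$. For $W^+$ these are $\bar d\bar d$ and $d\bar d$. For $W^-$ one interchanges $u$ and $d$.

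Although $H_1$ and $H_3$ contain gluon poles, they are integrable. Using $\alpha_3\bar D=a_3\bar\beta_4-\bar k_3\bar\alpha_4$ we rewrite

$$
J_1=-\frac{\xi}{T_a}e_2e_1^\dagger+\frac{\bar\alpha_4\bar K+\alpha_4\bar D(\xi+\eta)}{T_aw_4}\,\psi_3e_1^\dagger-\frac{\bar k_4}{w_4}\,\psi_3\psi_4^\dagger .\tag{12}
$$

The kinematics imply $w_j\ge z$ and $(1-a)(1-b)\ge z$. Hence $a,b\le1-z$ and $T_a=1-b-z\ge za$. Also $|K|,|D|\le\sqrt{ab}$ and $|\xi|\le\sqrt{aa_4}$. It follows that

$$
J_1=-\frac{\xi}{a}\,e_2e_1^\dagger+O\!\left((1-z)\sqrt{a_4/a}\right),\tag{13}
$$

uniformly for $z\ge M_W^2/S$, where $\sqrt S$ is the collider energy. The same holds for $J_2$ with $a\leftrightarrow b$, $\xi\to\eta$ and $e_1\leftrightarrow e_2$. The currents $J_L$ and $J_R$ are bounded. Therefore

$$
H_1=O\big((aa_4bb_4)^{-1/2}\big),\qquad H_2=O(1),\qquad H_3=O\big((aa_4)^{-1/2}\big).
$$

The hadronic convolution integrates over $z$ and removes the delta function in Eq. (5). Since $\int da_3\,da_4\,(aa_4)^{-1/2}$ is finite, all integrals converge absolutely. There are no virtual corrections or collinear counterterms at this order, by Sec. II. Eq. (10) is thus the complete leading contribution for arbitrary cuts.

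### C. Measured transverse momentum

Averaging over the lepton angles replaces $L_{\mu\nu}H_i^{\mu\nu}$ by $-F_i/2$, where $F_i=2g_{\mu\nu}H_i^{\mu\nu}$. Each contraction follows from $2(\psi\chi^\dagger)\cdot(\psi'\chi'^\dagger)=\langle\psi\psi'\rangle\langle\chi\chi'\rangle^*$. For example, the four products in $2J_1\cdot J_2^*$ are

$$
-\frac{m\bar k_3^2}{T_aT_b},\qquad \frac{a_4\bar k_3^2}{T_aw_4}-\frac{\bar k_3\bar k_4}{w_4},\qquad \frac{b_4\bar k_3^2}{T_bw_4}-\frac{\bar k_3\bar k_4}{w_4},\qquad \frac{\bar k_3\bar k_4}{w_4}+\frac{(w_4-z)\bar k_4^2}{w_4^2}.
$$

The condition $p_3^2=0$ gives $X\equiv K\bar k_4+\bar Kk_4=ab_4+ba_4-m$, and we find

$$
\begin{aligned}
F_1&=\frac1{a_4b_4}\left[\frac{X\bar k_3^2}{T_aT_bw_4}-\frac{\bar k_3\bar k_4}{w_4}+\frac{(w_4-z)\bar k_4^2}{w_4^2}\right],\\
F_2&=\frac{\bar k_3^2+\bar k_4^2}{w_3w_4}-z\left(\frac{\bar k_3}{w_3}-\frac{\bar k_4}{w_4}\right)^2,\\
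F_3&=\frac1{a_4}\left[\frac{T_b\bar k_3\bar k_4-b_3\bar k_4^2}{w_3w_4}-\frac{[X+a_4(T_a+2z)]\,\bar k_3^2}{T_aw_3w_4}-\frac{(w_4-z)\bar k_4^2}{w_4^2}\right].
\end{aligned}\tag{14}
$$

For a $W$ at rest, $F_1=(2/\sqrt z-1)e^{-2i\phi_4}$, which is not zero. The unpolarized $W+2$ jets cross section also starts at $\alpha_s^2$, so that asymmetry is of order $\alpha_s^0$.

We now integrate over the jets in the valence channel. The $W$ momentum fixes $1-a=e^{y_W}m_T/\sqrt s$ and $1-b=e^{-y_W}m_T/\sqrt s$, with $m_T^2=M_W^2+Q_T^2$. We rotate so that $K=\kappa=Q_T/\sqrt s$. Then $d\mu=dy_W\,d^2q_T\,\langle\cdots\rangle/(\pi s)$, where the brackets denote the angular average in the rest frame of $p_3+p_4$.

In this average $E=a_4+b_4$ is uniformly distributed between $E_\pm=(a+b\pm\Delta)/2$, with $\Delta^2=(a-b)^2+4\kappa^2$. At fixed $E$, the direction of $\vec p_4$ runs over a circle centered on $\vec p_3+\vec p_4$.

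The ratio $k_4/a_4$ is the stereographic coordinate of this direction. It is holomorphic except at $a_4=0$, which the circle crosses at $E=m/a$. We apply the mean value theorem to the spherical cap that avoids the pole, and treat $\bar k_4/b_4$ in the same way. With $\varsigma_c={\rm sgn}(cE-m)$ for $c=a,b$, this gives

$$
\Big\langle\frac{k_4}{a_4}\Big\rangle_E=\frac{b-a+\varsigma_a\Delta}{2\kappa},\qquad \Big\langle\frac{k_4}{b_4}\Big\rangle_E=\frac{a-b+\varsigma_b\Delta}{2\kappa}.\tag{15}
$$

In addition $\langle k_4\rangle_E=\kappa[(a+b)E-2m]/\Delta^2$. We use $E/k_4=\bar k_4/a_4+\bar k_4/b_4$, and lower the powers of $\bar k_4$ with $\kappa\bar k_4=ab_4+ba_4-m-\kappa k_4$. Putting $\rho=\Delta^2-2\kappa^2-4\kappa^4/\Delta^2$, we obtain

$$
\begin{aligned}
r_1&\equiv\langle\kappa/k_4\rangle_E=\frac{\Delta}{2E}\sum_c\varsigma_c,\\
r_2&\equiv\langle\bar k_4/k_4\rangle_E=\frac1{2\kappa^2}\Big[\frac\Delta E\sum_c\varsigma_c(cE-m)-\Delta^2+2\kappa^2\Big],\\
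r_3&\equiv\kappa\langle\bar k_4^2/k_4+\bar k_4\rangle_E=\frac1{2\kappa^2}\Big[\frac\Delta E\sum_c\varsigma_c(cE-m)^2-\rho\,[(a+b)E-2m]\Big].
\end{aligned}\tag{16}
$$

In terms of these, and with $w_4=1-E$,

$$
\langle F_1\rangle_E=\frac{2\kappa^2(r_1-r_2-1)+r_3}{T_aT_bw_4}-\frac{r_1}{w_4}+\frac{2w_4-z}{w_4^2}\,r_2 .
$$

The remaining integral is elementary. One needs $\int dE\,\varsigma_c/E=\ln(c^2/m)$, $\int dE\,\varsigma_c/(Ew_4)=\ln(T_c^2/zm)$ and $(1-E_+)(1-E_-)=z$. The result is

$$
\frac{d\Delta_T\hat\sigma_{qq}}{dy_W\,d^2q_T}=\frac{\sigma_0v_q}{\pi s^2}\left(\frac{\alpha_s}{\pi}\right)^2\frac{C_F}{4N}\,\langle F_1\rangle\cos(2\phi_q-\Phi),\tag{17}
$$

$$
\begin{aligned}
T_aT_b\langle F_1\rangle={}&\Big(\kappa^2+\frac{z^2m^2}{\kappa^2}\Big)\ln\frac{T_aT_b}{zm}-T_aT_b-\frac{2\kappa^2(a+b)}{\Delta^2}\\
&+\frac1{2\kappa^2}\sum_{c=a,b}\Big[T_c(T_c+2zm)\ln\frac{T_c^2}{zm}-c\,(T_c-m+2zm)\ln\frac{c^2}{m}\Big]\\
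&-\Big[2\kappa^2+\frac{2zm(\Delta^2-2\kappa^2)+\rho\,(T_a+T_b)}{2\kappa^2}\Big]\frac1\Delta\ln\frac{1-E_-}{1-E_+}.
\end{aligned}\tag{18}
$$

For a small recoil mass, $\langle F_1\rangle\simeq\ln(1/m)$. The unpolarized cross section at $Q_T\sim M_W$ is of order $\alpha_s$, so $A_{TT}^W(Q_T)$ is of order $\alpha_s$ there.

### D. Integration over the transverse momentum

The spin dependence survives in the lepton distribution when $\vec q_T$ is integrated over. To show this we define

$$
A_{TT}^W=\frac5\sigma\int\omega\,d\Delta_T\sigma,\qquad \omega=\frac1{q^2}{\rm Re}\Big\{e^{-i\Phi}\Big[(l_{21}-l'_{21})^2-\tfrac25q_{21}^2\Big]\Big\}.\tag{19}
$$

The weight depends only on the transverse momenta of the charged lepton and the neutrino. At $Q_T=0$ it equals $\sin^2\theta\cos(2\phi-\Phi)$. For a photon at Born level, Eq. (19) gives the familiar ratio $\sum e_q^2h_1\bar h_1/\sum e_q^2f_1\bar f_1$.

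In the $W$ rest frame, with lepton direction $\vec n$, the tensor $L^{ij}$ is $\frac32(\delta^{ij}-n^in^j)$ plus an antisymmetric term linear in $\vec n$. The second and fourth moments of $\vec n$ give, for conserved currents,

$$
\int\frac{d\Omega}{4\pi}L_{\mu\nu}J^\mu J'^{*\nu}\,\frac{(l_{21}-l'_{21})^2}{q^2}=-\frac25\,\frac{q_{21}^2}{q^2}\,J\cdot J'^*-\frac15\,J_{21}(J'_{12})^* .\tag{20}
$$

The first term is cancelled by the subtraction in $\omega$. The average over the overall azimuth supplies a factor $1/2$. Keeping the incoming flavors $u$ and $d$, and setting $v_q=1$, we find

$$
A_{TT}^{W^+}=\left(\frac{\alpha_s}{\pi}\right)^2\frac{C_F}{4N}\,
\frac{\displaystyle\int\frac{dx_1dx_2}{x_1x_2}\Big[(h_1^uh_1^u+h_1^{\bar d}h_1^{\bar d})\,\Gamma_1+\sum_{q=u,d}(h_1^qh_1^{\bar q}+h_1^{\bar q}h_1^q)(Nn_W\Gamma_2-\Gamma_3)\Big]}
{\displaystyle|V_{ud}|^2\int\frac{dx_1dx_2}{x_1x_2}\,(f_1^uf_1^{\bar d}+f_1^{\bar d}f_1^u)\,\delta(1-z)} .\tag{21}
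$$

The two distributions in each product are taken at $x_1$ and $x_2$, and $z=M_W^2/(x_1x_2S)$. The coefficient functions are

$$
\Gamma_1=\int d\mu\,\frac{(J_1)_{21}(J_2)_{12}^*}{a_4b_4},\qquad \Gamma_2=\int d\mu\,(J_L)_{21}(J_R)_{12}^*,\qquad \Gamma_3=\int d\mu\,\frac{(J_1)_{21}(J_R)_{12}^*}{a_4}.\tag{22}
$$

Put $\epsilon=1-z$. For small $\epsilon$ the last two integrands become $-|\xi-\eta|^2$ and $\xi(\bar\xi-\bar\eta)/(aa_4)$. This gives $\Gamma_2\simeq-\epsilon^5/60$ and $\Gamma_3\simeq\epsilon^3/12$. We have not reduced these two antiquark functions to closed form.

For the valence function we will show that

$$
\Gamma_1=(z^2+\epsilon^2)\,U+z(7-6z)\,Y+2z(2-z)\,Z+\frac{15+102z-z^2}{12}\ln z+\frac{\epsilon(1+30z)}4-\frac{1-z^3}{36z},\tag{23}
$$

where

$$
U={\rm Li}_3(\epsilon)+S_{1,2}(\epsilon),\qquad Y={\rm Li}_2(\epsilon)+\tfrac12\ln^2z,\qquad Z=2S_{1,2}(\epsilon)+\ln z\,{\rm Li}_2(\epsilon)+\tfrac16\ln^3z,
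$$

and $S_{1,2}(\epsilon)=\frac12\int_0^\epsilon dt\,\ln^2(1-t)/t$. Moreover,

$$
\Gamma_1(z)<-\tfrac18(1-z)^2\qquad\text{for all }0<z<1.\tag{24}
$$

The valence contribution to $A_{TT}^{W^+}$ is therefore strictly negative if $h_1^u$ is nonzero and has no node. The same holds for $W^-$ and $h_1^d$.

### E. The valence coefficient function

From Eq. (7),

$$
(J_1)_{21}=-\frac{a_3\eta+(1-b_3)\xi}{T_a}+\frac{(1-a_4)\eta}{w_4},
$$

and $(J_2)_{12}$ follows by $a\leftrightarrow b$, $\xi\leftrightarrow\eta$. We use $\eta\bar\xi/(a_4b_4)=k_3/k_4$ and sort the product by its denominators. This gives $\Gamma_1=I_1+2I_2+I_3$, where $I_i=\int d\mu\,G_i$ and

$$
\begin{aligned}
G_1&=\frac{(1-a_4)(1-b_4)}{w_4^2}\,\frac{k_3}{k_4},\qquad G_2=-\frac{(1-b_4)a_3}{T_aw_4}\Big[\frac{k_3}{k_4}+\frac{1-b_3}{b_4}\Big],\\
G_3&=\frac1{T_aT_b}\Big[(1-a_3-b_3+2a_3b_3)\,{\rm Re}\frac{k_3}{k_4}+a_3b_3\Big(\frac{1-a_3}{a_4}+\frac{1-b_3}{b_4}\Big)\Big].
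\end{aligned}\tag{25}
$$

The separate terms are regulated by $a_4,b_4>\delta$.

We evaluate $I_1$ and $I_2$ at fixed $p_4$. Set $p=1-b_4$ and

$$
\beta_3=\sqrt p\,\chi_2,\qquad \alpha_3=(\sqrt{w_4}\,\chi_1-\bar k_4\chi_2)/\sqrt p,\qquad y=1-|\chi_2|^2 .
$$

Then $w_4|\chi_1|^2=w_4y-z$ and $T_a=py-z$. The measure is $dp\,dy\,dw_4$ times the average over phases, with $z/y<w_4<p$. The phase average of $k_3/k_4$ is $y-1$, so

$$
I_1=-\frac1{12}\int_z^1dw\,\frac{(w-z)^2(1-w)(1+4w+w^2)}{w^4}.\tag{26}
$$

The phase average of $G_2$ is

$$
-\frac{(p-w_4)\,y(1-y)+(w_4y-z)\,[2y-1+py/(1-p)]}{(py-z)\,w_4}.
$$

We integrate over $w_4$, and then over $p$ at fixed $x=py=1-b$. With $\lambda=\ln(x/z)$ and $\varphi=1-z\lambda/(x-z)$, the result is

$$
\begin{aligned}
I_2&=I_2'-\int_z^1dx\,x\varphi\ln\frac{1-x}\delta,\\
I_2'&=-\int_z^1dx\,\Big\{(x-1-\ln x)[\lambda-(2-x)\varphi]+(1-x^2)\varphi\Big\}.
\end{aligned}\tag{27}
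$$

We evaluate $I_3$ at fixed $q$, where $d\mu=da\,db\,\langle\cdots\rangle$. The averages of Sec. IIIC give

$$
\Big\langle\frac\kappa{k_4}\Big\rangle=\ln\frac{ab}m,\qquad \Big\langle\frac{\kappa a_4}{k_4}\Big\rangle=\frac{\kappa^2}b,\qquad \Big\langle\frac{\kappa b_4}{k_4}\Big\rangle=\frac{\kappa^2}a,\qquad \Big\langle\frac{\kappa a_4b_4}{k_4}\Big\rangle=\frac{\kappa^2}2 .
$$

Furthermore $t=b_4/b$ is uniform on $[0,1]$, and at fixed $t$ the average of $a_3$ is $[\kappa^2(1-t)+mt]/b$. Hence

$$
T_aT_b\langle G_3\rangle=(1-a-b+2ab)\ln\frac{ab}m+\frac ma+\frac mb-m-1+\kappa^2\sum_{c=a,b}\frac{1-c}c\ln\frac c\delta .\tag{28}
$$

At fixed $b=1-x$ we have $T_a=x-z$ and $m=b-T_b$, with $zb/x<T_b<b$. Since $\int dT_b\,\kappa^2/(T_aT_b)=b\varphi$, the last term of Eq. (28) cancels the cutoff term of $2I_2$.

In the remainder $I_3'$, the symmetry $a\leftrightarrow b$ lets us replace $\ln a$ by $\ln b$ and $m/a$ by $m/b$. The integral over $T_b$ then gives

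$$
I_3'=\int_z^1dx\,\Big\{\Big[\frac{z^2+\epsilon^2}{x-z}+2z-1\Big]\Theta-\frac{(1-2x)(1-x)}x\Big[1+\ln\frac{x(1-x)}{x-z}\Big]+\frac{x\lambda}{x-z}-\frac{1+x}x\Big\},\tag{29}
$$

with $\Theta=\lambda\ln[x(1-x)/(x-z)]+{\rm Li}_2(1-z/x)$.

The nontrivial integrals over $z<x<1$ are

$$
\int\frac{\lambda\,dx}{x-z}=Y,\qquad \int\frac{\lambda\ln x\,dx}{x-z}=Z,\qquad \int\frac{\Theta\,dx}{x-z}=U,\qquad \int\Theta\,dx=2\epsilon+(1+z)\ln z .
$$

The first three follow from the substitution $x=z/(1-t)$. For the third, one differentiates and finds $\epsilon\,dU/d\epsilon=Y$. The fourth follows by partial integration. We arrive at

$$
\begin{aligned}
I_1&=-\frac{1-z^3}{36z}+\frac34\epsilon+\frac{3+6z-z^2}{12}\ln z,\\
I_2'&=z(2-z)Z+3z\epsilon Y+\tfrac12(1+10z-3z^2)\ln z+\tfrac12\epsilon(3+5z),\\
I_3'&=(z^2+\epsilon^2)U+zY+z(3z-2)\ln z-\tfrac12\epsilon(7-5z).
\end{aligned}\tag{30}
$$

The sum $I_1+2I_2'+I_3'$ is Eq. (23).

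We now prove Eq. (24). Eq. (26) shows that $I_1<0$. Since $\varphi=1-\lambda/(e^\lambda-1)$ lies between $0$ and $\lambda/2$, Eq. (27) shows that $I_2'\le0$.

For $I_3'$, write $U=\sum_{n\ge1}u_n\epsilon^n$ and $Y=\sum_{n\ge1}nu_n\epsilon^n$, where $u_n=n^{-2}\sum_{k\le n}1/k$ is decreasing. Then $I_3'=-\frac78\epsilon^2+\sum_{n\ge3}d_n\epsilon^n$, with

$$
d_n=2(u_{n-2}-u_{n-1})-\frac{u_n}{n-1}-\frac{n+4}{n(n-1)(n-2)} .
$$

Here $d_3=-1/54$. For $n\ge4$ the positive terms telescope to $2u_2=3/4$. Thus $I_3'\le-\epsilon^2/8$, which completes the proof.

Near threshold Eq. (23) gives

$$
\Gamma_1=-\tfrac78\epsilon^2-\tfrac{19}{54}\epsilon^3+O(\epsilon^4).\tag{31}
$$

As an independent check, one can expand the integrand of Eq. (22) and the function $\delta(\epsilon-a-b+m)$ before integrating. Ordered by the number of derivatives of the delta function, the contributions are $-\frac34-\frac18$ at order $\epsilon^2$ and $-\frac4{54}-\frac{11}{54}-\frac4{54}$ at order $\epsilon^3$. Both sums agree with Eq. (31).

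The effect also survives if only the charged lepton is observed. Replace $\omega$ by $4\,{\rm Re}(e^{-i\Phi}l_{21}^2)/q^2$, or by the same expression with $l'$. The difference between the weights consists of a term with $q_{21}^2$ and a term with $q_{21}(l_{21}-l'_{21})$, where $q_{21}=O(\epsilon)$.

The second term selects the antisymmetric part of $H_1$. By Eq. (13) that part has an extra factor $\epsilon$, because the leading terms of $J_1$ and $J_2^\dagger$ are parallel. Both terms are therefore $O(\epsilon^2/\sqrt{aa_4bb_4})$. Integrated over $z>1-\epsilon$ they are $O(\epsilon^4)$, and cannot cancel the $-\frac7{24}\epsilon^3$ obtained from Eq. (31).

### F. Size of the asymmetry and physics beyond the standard model

The prefactor in Eq. (21) is $(\alpha_s/3\pi)^2\approx1.6\times10^{-4}$ for $\alpha_s=0.12$, and $\Gamma_1(1/2)\approx-0.29$. We have not performed the convolution with fitted distributions. These factors nevertheless indicate an inclusive asymmetry far below the percent-level sensitivity projected for RHIC [5,6]. The practical conclusion of Ref. [3] for that collider is unchanged.

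The parametric behavior is different, however. If the boson mass is scaled up at fixed $M_W^2/S$, Eq. (21) changes only logarithmically, through $\alpha_s$ and the evolution of the distributions. The integrated contributions considered in Refs. [3-5] fall as $1/M_W^2$. The valence term also persists if all antiquark polarizations vanish.

A right-handed $W$ coupling would produce a $\cos(2\phi-\Phi)$ asymmetry [5]. Eq. (10) produces the same harmonic, so projecting on that harmonic does not remove the standard model background. On the other hand, Eq. (10) is even under the reversal of all azimuthal angles. The $CP$-violating $\sin(2\phi-\Phi)$ asymmetry of Refs. [5,11] therefore receives no contribution at this order.

## IV. CONCLUSIONS

We have shown that transversity generates a double transverse spin asymmetry in $W$ production within the standard model, without quark masses or higher-twist effects. Chiral symmetry only requires that the incoming partons have the same flavor and opposite helicities, which postpones the effect to order $\alpha_s^2$.

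Eqs. (10) and (11) give the complete, infrared finite cross section at this order. For the valence channel, Eq. (18) gives the transverse momentum distribution and Eq. (23) the integrated coefficient function, which is negative at all energies. The asymmetry is small, but it is the leading standard model contribution in the power expansion, both at large $Q_T$ and after integration over $Q_T$.

## REFERENCES

[1] J. P. Ralston and D. E. Soper, Nucl. Phys. B152, 109 (1979).

[2] C. Bourrely and J. Soffer, Nucl. Phys. B423, 329 (1994).

[3] D. Boer, Phys. Rev. D 62, 094029 (2000), hep-ph/0004217.

[4] D. Boer, W. J. den Dunnen and A. Kotzinian, arXiv:1103.0908.

[5] D. Boer and W. J. den Dunnen, arXiv:1005.2956.

[6] J. Soffer, B. Surrow and C. Bourrely, arXiv:1611.05214.

[7] D. de Florian, Phys. Rev. D 96, 094006 (2017).

[8] X. Artru and M. Mekhfi, Z. Phys. C 45, 669 (1990); X. Ji, Phys. Lett. B 284, 137 (1992); R. L. Jaffe and N. Saito, Phys. Lett. B 382, 165 (1996).

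[9] L. Palma Conte, D. de Florian and G. F. Volonnino, arXiv:2612.09045.

[10] R. Kleiss and W. J. Stirling, Nucl. Phys. B262, 235 (1985); J. F. Gunion and Z. Kunszt, Phys. Lett. B 161, 333 (1985).

[11] V. L. Rykov, hep-ex/9908050.
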